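\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\se}{\tilde e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Determination of the Gaugino Mass Parameter $M_1$\\
for Arbitrary Neutralino Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that selectron pair production with polarized beams determines the
gaugino mass parameter $M_1$ without any information on the higgsino sector.
The results hold at tree level for arbitrary $\mu$, $\tan\beta$ and CP phases
and for any number of singlinos. (a) Right selectron production in the
$e^+e^-$ and $e^-e^-$ modes at one momentum transfer $t=-Q^2$ confines $|M_1|$
to a single interval. Its half-width is at most $m_Z^2\sin^2\theta_W/2Q$, and
the interval is optimal. (b) Together with left selectron production the cross
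sections obey two exact sum rules which contain only the gaugino masses. At two
momentum transfers they give $|M_1|$, $|M_2|$ and the cosine of the relative
phase in closed form. The solution is unique except on one explicit surface,
where there are at most two. If $|M_2|$ is known, one momentum transfer
suffices and there is no exception.
\end{abstract}

\section*{Introduction}

If supersymmetry is found, the gaugino mass parameters $M_1$ and $M_2$ will be
among the main sources of information on its breaking. In particular one will
want to test the GUT relation $M_1=\frac53\tan^2\theta_W\,M_2$. The bino and
the wino mix with the higgsinos, so that observables sensitive to $M_1$ also
depend on $\mu$ and $\tan\beta$. Beyond the Minimal Supersymmetric Standard
Model (MSSM) they depend on still more parameters.

Bl\"ochinger, Fraas, Mayer and Moortgat-Pick \cite{BFMM} compared four linear
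collider modes at fixed $M_2=152$~GeV, $\mu=316$~GeV and $\tan\beta=3$. They
found the widest range of sensitivity, $40~\mathrm{GeV}<M_1<1000$~GeV, for
selectron pair production in $e^-e^-$ scattering, with a twofold ambiguity (see
also \cite{BFMP}). The use of this process for a heavy bino goes back to
\cite{Feng}. In that method one either fixes the other parameters or assumes a
nearly pure bino \cite{FP,LCreview}. The sensitivity of $\se_L\se_L$ production
to the relative phase of $M_1$ and $M_2$ was pointed out in \cite{Thomas}, up
to mixing corrections of order $m_Z^2/(|\mu|^2-|M_i|^2)$. Analytic
reconstructions of $M_1$ which treat the mixing exactly were given in
\cite{KM,CKMZ}. They require chargino data and two neutralino masses, and they
rely on the $4\times4$ mass matrix of the MSSM, which singlet extensions can
mimic in part of their parameter space \cite{MPR}.

Here we remove these assumptions. We use only selectron production cross
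sections, selectron masses and Standard Model parameters. No neutralino or
chargino mass enters, the mixing may be large, and the number of neutralinos
need not be known. Our main results are the optimal bound (\ref{disc}) and the
sum rules (\ref{sum1}), (\ref{sum2}), which lead to the formula (\ref{M1}) for
$|M_1|$. We build on the neutralino functions of Peskin \cite{Peskin} and on
the familiar fact that the photino has no mass term with the higgsinos, see
e.g.\ eq.~(21) of the first paper in \cite{CKMZ}. To our knowledge the bound
and the sum rules have not been given before. As in
\cite{BFMM,Thomas,KM,CKMZ} we work at tree level. The electron Yukawa coupling,
slepton mixing and particle widths are neglected.

\section*{Selectron Pair Production with Polarized Beams}

Let $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$. In a basis consisting of
$\tilde B$, $\tilde W^3$ and any finite number of further neutral fermions, the
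neutralino mass matrix is taken to be
\begin{equation}\label{Y}
Y=\begin{pmatrix}
M_1&0&-s_Wv^T\\ 0&M_2&c_Wv^T\\ -s_Wv&c_Wv&Y'
\end{pmatrix},\qquad v^\dagger v=m_Z^2 .
\end{equation}
The parameters $M_1$, $M_2$ and the vector $v$ are complex, and $Y'$ is an
arbitrary complex symmetric matrix. In the MSSM
$v^T=m_Z(\cos\beta,-\sin\beta)$ and
$Y'=\left(\begin{smallmatrix}0&-\mu\\-\mu&0\end{smallmatrix}\right)$. Singlinos
enlarge $Y'$ and add zeros to $v$. Dirac gaugino masses and additional gauge
interactions of the electron are not covered.

In units of $\sqrt2\,e$ the electron--selectron--neutralino couplings are given
by the vectors
\[
V_R=\Big(\frac1{c_W},0,0,\dots\Big)^T,\qquad
V_L=\Big(\frac1{2c_W},\frac1{2s_W},0,\dots\Big)^T .
\]
For $a,b\in\{R,L\}$ and $t=-Q^2$ with $Q>0$, the neutralino functions
\cite{Peskin} in the normalization of \cite{Thomas} are
\begin{equation}\label{NM}
\cN_{ab}=V_a^T(Q^2+YY^\dagger)^{-1}V_b,\qquad
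\cM_{ab}=V_a^T(Q^2+YY^\dagger)^{-1}YV_b .
\end{equation}
The $2\times2$ matrix $\cN$ is Hermitian and positive definite, and $\cM$ is
symmetric. The polarized cross sections are \cite{Peskin,Thomas}
\begin{equation}\label{xsec}
\frac{d\sigma}{dt}=\frac{4\pi\alpha^2}{s}\times
\begin{cases}
p_T^2\,[\kappa_R(s)-\cN_{RR}(t)]^2 & e^-_Re^+_L\to\se_R^-\se_R^+,\\
p_T^2\,[\kappa_L(s)-\cN_{LL}(t)]^2 & e^-_Le^+_R\to\se_L^-\se_L^+,\\
|\cM_{RL}(t)|^2 & e^-_Re^+_R\to\se_R^-\se_L^+,\\
\frac12|\cM_{aa}(t)+\cM_{aa}(u)|^2 & e^-_ae^-_a\to\se_a^-\se_a^-,\\
p_T^2\,|\cN_{RL}(t)|^2 & e^-_Le^-_R\to\se_L^-\se_R^- .
\end{cases}
\end{equation}
Here $p_T$ is the selectron transverse momentum, and $\gamma$ and $Z$ exchange
give
\[
\kappa_R=\frac1s+\frac{s_W^2}{c_W^2}\,\frac1{s-m_Z^2},\qquad
\kappa_L=\frac1s+\frac{(\frac12-s_W^2)^2}{s_W^2c_W^2}\,\frac1{s-m_Z^2}.
\]
With two partially polarized beams these cross sections are linear combinations
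of the rates for the four sign configurations.

Let $Q$ exceed the masses of the produced selectrons. For the final state
$\se_a\se_b$ the value $t=-Q^2$ then corresponds to production at $90^\circ$
when $s=2Q^2+m_{\se_a}^2+m_{\se_b}^2$. It remains physical for all larger $s$,
because $sp_T^2=tu-m_{\se_a}^2m_{\se_b}^2$ is positive and grows with $s$. At
$90^\circ$ one has $t=u$, so (\ref{xsec}) gives $|\cM_{RR}|$, $|\cM_{LL}|$,
$|\cM_{RL}|$ and $|\cN_{RL}|$ directly. The sign of $\kappa_a-\cN_{aa}$ is
fixed by measuring $X=(\kappa_a-\cN_{aa})^2$ at the same $t$ and a second
energy $s'$. Since $\kappa_a$ is strictly decreasing above $m_Z^2$,
\[
\cN_{aa}=\frac{\kappa_a(s)+\kappa_a(s')}2
-\frac{X(s)-X(s')}{2[\kappa_a(s)-\kappa_a(s')]} .
\]
Thus $\cN_{RR}$, $\cN_{LL}$, $|\cN_{RL}|$ and the three $|\cM_{ab}|$ are
observables at a common $Q$. So are the combinations
\begin{equation}\label{S}
S_{ab}=Q^2|\cN_{ab}|^2+|\cM_{ab}|^2=S_{ba}.
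\end{equation}
The phases of the neutralino functions are not needed.

It is convenient to combine the chirality conserving and violating amplitudes
into quaternions $z_1+z_2j$, where $z_{1,2}$ are complex, $j^2=-1$ and
$jz=z^*j$. The conjugate of such a quaternion is $z_1^*-z_2j$, its real part is
$\re z_1$, and its squared norm is $|z_1|^2+|z_2|^2$. We use $|AB|=|A||B|$,
$\re(AB)=\re(BA)$ and $A^2=2A\re A-|A|^2$. Put $\Gamma=Q+Yj$. Since $Y$ is
symmetric, $\Gamma^\dagger=Q-Yj$ and $\Gamma^\dagger\Gamma=Q^2+YY^\dagger$.
Hence $\Gamma^{-1}=(Q^2+YY^\dagger)^{-1}(Q-Yj)$, and
\begin{equation}\label{G}
G_{ab}\equiv V_a^T\Gamma^{-1}V_b=Q\cN_{ab}-\cM_{ab}\,j,\qquad
|G_{ab}|^2=S_{ab},\qquad
\big\|V_a^T\Gamma^{-1}\big\|^2=\cN_{aa}.
\end{equation}

\section*{Right Selectron Pair Production in a Single Collider Mode}

The right selectron couples only to the bino, and the total strength of the
bino mixing in (\ref{Y}) is a known number. We define
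\[
\delta=m_Zs_W,\qquad r=\frac{\delta^2}{2Q},\qquad H=Q^2+|M_1|^2+\delta^2 .
\]
For every matrix (\ref{Y}) and every $Q>0$ the neutralino functions then
satisfy
\begin{equation}\label{ball}
\big[Q\,(c_W^2H\cN_{RR}-1)-r\big]^2+\big|c_W^2H\cM_{RR}-M_1\big|^2\le r^2 .
\end{equation}
This is a quaternionic analogue of the Weyl disc for a diagonal element of a
resolvent.

To derive it, let $(g_1,g_2,\dots)$ be the first row of $\Gamma^{-1}$ and put
$d=Q+M_1j$. By (\ref{G}), $g_1=c_W^2G_{RR}$ and
$\sum_k|g_k|^2=c_W^2\cN_{RR}=\re g_1/Q$. The first column of $\Gamma$ has the
diagonal entry $d$, and its other entries form a vector of norm $\delta$. From
$\sum_kg_k\Gamma_{k1}=1$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{CS}
|1-g_1d|^2\le\delta^2\Big(\frac{\re g_1}{Q}-|g_1|^2\Big).
\end{equation}
Expanding the square gives $H|g_1|^2-2\re[g_1(d+r)]+1\le0$. We multiply by $H$
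and use $|d+r|^2=H+r^2$. The result is $|Hg_1-\bar d-r|^2\le r^2$, which is
(\ref{ball}).

For $e^+e^-$ annihilation alone, the first term of (\ref{ball}) confines
$|M_1|$ to one interval,
\begin{equation}
\frac1{c_W^2\cN_{RR}}\;\le\;Q^2+\delta^2+|M_1|^2\;\le\;
\frac{1+\delta^2/Q^2}{c_W^2\cN_{RR}} .
\end{equation}

For $e^-e^-$ scattering alone one measures $y=c_W^2|\cM_{RR}|$. A pure bino
gives $y=|M_1|/(Q^2+|M_1|^2)$, which is invariant under
$|M_1|\to Q^2/|M_1|$. This rise and fall with $|M_1|$ underlies the ambiguity
found in \cite{BFMM}. Suppose that $y_1\ne y_2$ are measured at $Q_1$ and
$Q_2$. The second term of (\ref{ball}) gives $H_ky_k=|M_1|+\epsilon_k$ with
$|\epsilon_k|\le r_k$. Multiply the first of these equations by $y_2$ and the
second by $y_1$, and subtract. Since $H_2-H_1=Q_2^2-Q_1^2$, we again obtain a
single interval for arbitrary mixing,
\begin{equation}
\left|\,|M_1|-\frac{y_1y_2\,(Q_2^2-Q_1^2)}{y_1-y_2}\right|
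\le\frac{r_1y_2+r_2y_1}{|y_1-y_2|}.
\end{equation}

\section*{Right Selectron Pair Production in Both Collider Modes}

If the two modes are combined, one value of $Q$ gives a bound which is uniform
in $M_1$. Define
\begin{equation}\label{Mhat}
\hat M=\frac{\cM_{RR}}{c_W^2S_{RR}},\qquad
\zeta=\frac{\cN_{RR}}{c_W^2S_{RR}}-1 .
\end{equation}
The pair $(|\hat M|,\zeta)$ is equivalent to the measured pair
$(|\cM_{RR}|,\cN_{RR})$. For every matrix (\ref{Y}),
\begin{equation}\label{disc}
\boxed{\;\Big|\,|M_1|-|\hat M|\,\Big|\;\le\;
\sqrt{\zeta\,(\delta^2-Q^2\zeta)}\;\le\;\frac{m_Z^2s_W^2}{2Q}\;}
\end{equation}
Indeed, $g_1^{-1}=Q(1+\zeta)+\hat Mj$. Dividing (\ref{CS}) by $|g_1|^2$ gives
\begin{equation}\label{cdisc}
Q^2\zeta^2+|\hat M-M_1|^2\le\delta^2\zeta .
\end{equation}
This implies $0\le\zeta\le\delta^2/Q^2$ and the first inequality in
(\ref{disc}). The second follows by maximizing over $\zeta$.

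The interval (\ref{disc}) cannot be shortened with these data, even within the
MSSM. For $|M_2|\to\infty$ the wino decouples. The higgsino block of $\Gamma$
has the inverse $(Q-Y'j)/(Q^2+|\mu|^2)$, and $v^TY'v=m_Z^2\mu\sin2\beta$.
Eliminating this block yields
\[
g_1^{-1}=d-\delta^2\,\frac{j\,(Q-\mu\sin2\beta\,j)\,j}{Q^2+|\mu|^2}
=d+\delta^2\,\frac{Q-\mu^*\sin2\beta\,j}{Q^2+|\mu|^2}.
\]
Therefore
\[
\zeta=\frac{\delta^2}{Q^2+|\mu|^2},\qquad
M_1-\hat M=\zeta\mu^*\sin2\beta,\qquad
\sqrt{\zeta(\delta^2-Q^2\zeta)}=\zeta|\mu| .
\]
Every $\zeta$ in $(0,\delta^2/Q^2]$ is obtained for a suitable $|\mu|$. At fixed
$\zeta$ and $\hat M$, varying $\sin2\beta$ and the phase of $\mu$ moves $M_1$
through the whole disc (\ref{cdisc}). So every value of $|M_1|$ allowed by the
first inequality in (\ref{disc}) reproduces the data in a limit of MSSM
parameter points. The largest deviation occurs for $|\mu|=Q$ and $\tan\beta=1$.

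With the kinematics of \cite{BFMM}, $\sqrt s=500$~GeV and
$m_{\se_R}=137.7$~GeV, production at $90^\circ$ corresponds to $Q=326$~GeV.
For $s_W^2=0.231$ the entire unknown neutralino sector can then shift $|M_1|$
from $|\hat M|$ by at most $3.0$~GeV. At $\sqrt s=1$~TeV the bound is
$1.4$~GeV. These numbers apply to every value of $M_1$, including the region
$|M_1|\approx|\mu|$ of strong mixing, and there is no second solution.
Moreover, the logarithmic derivatives of $|\hat M|$ with respect to
$|\cM_{RR}|$ and $\cN_{RR}$ are $1-2|\cM_{RR}|^2/S_{RR}$ and
$-2Q^2\cN_{RR}^2/S_{RR}$. Small relative errors of these two inputs are
therefore multiplied by at most 1 and 2, respectively.

\section*{Left and Right Selectron Pair Production in Both Collider Modes}

If the left selectron is accessible as well, the mixing can be eliminated
exactly. We introduce
\begin{equation}\label{defs}
\begin{aligned}
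\omega_R&=c_W^2-s_W^2, &\qquad b_R&=c_W^2M_1-s_W^2M_2,\\
\omega_L&=2s_W^2, & b_L&=2s_W^2M_2,
\end{aligned}
\qquad\quad D_a=\omega_a^2Q^2+|b_a|^2 ,
\end{equation}
and the observables
\begin{equation}\label{F}
F_a=\cN_{aa}-\omega_RS_{aR}-\omega_LS_{aL}.
\end{equation}
For every matrix (\ref{Y}) and every $Q>0$, the quantities $F_R$, $F_L$ and
$S_{RL}$ are strictly positive, and
\begin{gather}
\boxed{\;D_RF_R=D_LF_L\;}\label{sum1}\\
\boxed{\;4s_W^4c_W^4\,S_{RL}\,|M_1-M_2|^2
=D_RD_L|\cN_{RL}|^2-(\omega_R-D_R\cN_{RR})(\omega_L-D_L\cN_{LL})\;}
\label{sum2}
\end{gather}
Neither $v$ nor $Y'$ appears in these sum rules. We first prove them and then
solve them for the gaugino masses.

The photino corresponds to the vector $\gamma=(c_W,s_W,0,\dots)^T$. From
(\ref{Y}) and (\ref{defs}),
\[
V_a^T\gamma=1,\qquad \gamma=\omega_RV_R+\omega_LV_L,\qquad
Y\gamma=(c_WM_1,s_WM_2,0,\dots)^T=b_RV_R+b_LV_L .
\]
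Put $p_a=\omega_aQ+b_aj$, so that $|p_a|^2=D_a>0$. Then
$\Gamma\gamma=\sum_bV_bp_b$ and $\gamma^T\Gamma=\sum_bp_bV_b^T$. We multiply
the first equation by $V_a^T\Gamma^{-1}$ from the left and the second by
$\Gamma^{-1}V_a$ from the right. For $a=R,L$ this gives
\begin{equation}\label{ward}
G_{aR}\,p_R+G_{aL}\,p_L=1,\qquad p_R\,G_{Ra}+p_L\,G_{La}=1 .
\end{equation}
Multiplying the first relation by $p_a$ from the left and the second by $p_a$
from the right shows that four quaternions coincide:
\begin{equation}\label{T}
T\equiv p_RG_{RL}\,p_L=p_LG_{LR}\,p_R
=p_R-p_RG_{RR}\,p_R=p_L-p_LG_{LL}\,p_L .
\end{equation}

For the first sum rule, let $a'$ denote the index different from $a$. The
squared norm of $G_{aa'}p_{a'}=1-G_{aa}p_a$ is
\[
D_{a'}S_{RL}=1-2\re(G_{aa}p_a)+D_aS_{aa}.
\]
Together with $p_a^2=2\omega_aQp_a-D_a$ this gives
\begin{align}
\re T&=\omega_aQ-\re(G_{aa}p_a^2)
=\omega_aQ\,[1-2\re(G_{aa}p_a)]+QD_a\cN_{aa}\nonumber\\
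&=Q\,\big[D_aF_a+(\omega_RD_L+\omega_LD_R)\,S_{RL}\big].\label{ReT}
\end{align}
This holds for both values of $a$, which proves (\ref{sum1}).

For the second sum rule, put $U_a=p_a^{-2}T$. From $U_L+\bar U_L=2\re U_L$ one
obtains the standard trace identity
\begin{equation}\label{trace}
\re(U_RU_L)+\re(U_R\bar U_L)=2\,\re U_R\,\re U_L .
\end{equation}
By (\ref{G}), (\ref{T}) and the cyclicity of the real part, its ingredients are
\begin{align*}
\re U_a&=\re(p_a^{-1}-G_{aa})=Q\,(\omega_a/D_a-\cN_{aa}),\\
\re(U_RU_L)&=\re(G_{RL}G_{LR})=Q^2|\cN_{RL}|^2-|\cM_{RL}|^2
=2Q^2|\cN_{RL}|^2-S_{RL},\\
\re(U_R\bar U_L)&=|T|^2\,\frac{\re(\bar p_R^{\,2}p_L^2)}{D_R^2D_L^2}
=S_{RL}\,\frac{\re(\bar p_R^{\,2}p_L^2)}{D_RD_L}.
\end{align*}
Since $p_a^2=\omega_a^2Q^2-|b_a|^2+2\omega_aQb_aj$, we have
\begin{align*}
\re(\bar p_R^{\,2}p_L^2)
&=(\omega_R^2Q^2-|b_R|^2)(\omega_L^2Q^2-|b_L|^2)
+4\omega_R\omega_LQ^2\re(b_Rb_L^*)\\
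&=D_RD_L-2Q^2\,|\omega_Rb_L-\omega_Lb_R|^2 ,
\end{align*}
where $\omega_Rb_L-\omega_Lb_R=2s_W^2c_W^2(M_2-M_1)$. Inserting these
expressions into (\ref{trace}) and multiplying by $D_RD_L/2Q^2$ gives
(\ref{sum2}).

It remains to prove positivity. Let $h=V_a^T\Gamma^{-1}$. Its first two
components are $h_1=c_WG_{aR}$ and $h_2=s_W(2G_{aL}-G_{aR})$, so that
\[
|h_1|^2+|h_2|^2=\omega_RS_{aR}+\omega_LS_{aL}+2s_W^2|G_{aR}-G_{aL}|^2 .
\]
Since $\|h\|^2=\cN_{aa}$,
\[
F_a=2s_W^2|G_{aR}-G_{aL}|^2+\sum_{k\ge3}|h_k|^2 .
\]
If $F_a$ vanished, we would have $h=G_{aa}\gamma^T$ and hence
$V_a^T=h\Gamma=G_{aa}\sum_bp_bV_b^T$. This requires $G_{aa}p_a=1$ and
$G_{aa}p_{a'}=0$, which is impossible because $p_{a'}\ne0$. Thus $F_a>0$. As
$\omega_R$ and $\omega_L$ are positive, (\ref{ReT}) now gives $\re T>0$.
Therefore $S_{RL}=|T|^2/(D_RD_L)>0$, and the proof is complete.

We now determine the gaugino masses. Let $\rho_k$ be the value of $F_L/F_R$
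measured at $Q_k$, with $Q_1\neq Q_2$, and put
$\eta_k=Q_k^2(\rho_k\omega_L^2-\omega_R^2)$. The first sum rule becomes the
linear system $|b_R|^2-\rho_k|b_L|^2=\eta_k$. For $\rho_1\ne\rho_2$ its
solution is
\begin{equation}\label{b}
|b_R|^2=\frac{\rho_2\eta_1-\rho_1\eta_2}{\rho_2-\rho_1},\qquad
|b_L|^2=4s_W^4|M_2|^2=\frac{\eta_1-\eta_2}{\rho_2-\rho_1}.
\end{equation}
This fixes $D_R$ and $D_L$. The second sum rule at either $Q_k$ then gives
$|M_1-M_2|^2$, because $S_{RL}>0$. Finally, (\ref{defs}) implies
$|b_R|^2-s_W^2c_W^2|M_1-M_2|^2=\omega_R(c_W^2|M_1|^2-s_W^2|M_2|^2)$, so that
\begin{equation}\label{M1}
\boxed{\;|M_1|^2=\frac{s_W^2}{c_W^2}\,|M_2|^2
+\frac{|b_R|^2-s_W^2c_W^2\,|M_1-M_2|^2}{c_W^2\,(c_W^2-s_W^2)}\;}
\end{equation}
The relative phase $\Phi=\arg(M_1M_2^*)$, defined for $M_1M_2\neq0$, follows
from
\begin{equation}\label{phase}
2|M_1||M_2|\cos\Phi=|M_1|^2+|M_2|^2-|M_1-M_2|^2 .
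\end{equation}
Thus $|M_1|^2$, $|M_2|^2$ and $\re(M_1M_2^*)$ are rational functions of the
cross sections. For real parameters this includes the relative sign of $M_1$
and $M_2$. No more can be learned about $M_1$ and $M_2$ from (\ref{xsec}),
since these cross sections are invariant under $Y\to e^{i\varphi}Y$ and
$Y\to Y^*$.

If $|M_2|$ is known from another measurement, a single $Q$ is enough. Then
$D_L$ is known, (\ref{sum1}) gives $D_R=D_LF_L/F_R$ and hence $|b_R|^2$, and
(\ref{sum2}), (\ref{M1}) and (\ref{phase}) apply as before. The only measured
denominators are $F_R$ and $S_{RL}$. This determination is therefore unique at
every point of parameter space.

Without $|M_2|$, an ambiguity can arise only for $\rho_1=\rho_2$. By
(\ref{sum1}),
\[
\rho_2-\rho_1=
\frac{(Q_2^2-Q_1^2)(\omega_R^2|b_L|^2-\omega_L^2|b_R|^2)}{D_L(Q_1)D_L(Q_2)} ,
\]
so this happens precisely on the surface
\begin{equation}\label{exc}
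|c_W^2M_1-s_W^2M_2|=(c_W^2-s_W^2)\,|M_2| .
\end{equation}
For real parameters it consists of $M_1=M_2$ and
$M_1=(2\tan^2\theta_W-1)M_2\approx-0.40\,M_2$.

Even there at most two solutions exist. On (\ref{exc}) one has
$D_a=\omega_a^2(Q^2+z)$ with $z=|M_2|^2$. With
$\Omega=\mathrm{diag}(\omega_R,\omega_L)$ the second sum rule reads
\[
4s_W^4c_W^4|M_1-M_2|^2=f_Q(z)\equiv
-\frac{\omega_R\omega_L}{S_{RL}}\,\det\big[1-(Q^2+z)\,\Omega\cN\big].
\]
The polynomial $f_Q$ has degree two and measured coefficients. The sum of its
roots is $\tau=\tr(\Omega^{-1}\cN^{-1})-2Q^2$. Let $V$ be the matrix with
columns $V_R$, $V_L$, and let $K=(Q^2+YY^\dagger)^{-1}$, so that $\cN=V^TKV$.
Since $V(V^TV)^{-1}V^T$ is an orthogonal projector,
\[
\frac{d\cN^{-1}}{dQ^2}=\cN^{-1}V^TK^2V\cN^{-1}
\ge\cN^{-1}V^TKV\,(V^TV)^{-1}\,V^TKV\cN^{-1}=(V^TV)^{-1}.
\]
The diagonal entries of $(V^TV)^{-1}$ are $1$ and $4s_W^2$, whence
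$d\tau/dQ^2\ge1/\omega_R>0$. So $f_{Q_1}$ and $f_{Q_2}$ are different
polynomials, and $f_{Q_1}(z)=f_{Q_2}(z)$ has at most two roots. Each root fixes
$|M_1|$ and $\cos\Phi$ through (\ref{M1}) and (\ref{phase}). An admissible
solution must also satisfy (\ref{disc}). Two admissible values of $|M_1|$ can
therefore differ by at most $m_Z^2s_W^2/\max(Q_1,Q_2)$.

The GUT relation gives $|b_R|=\frac23s_W^2|M_2|\approx0.15\,|M_2|$, whereas
(\ref{exc}) requires $|b_R|\approx0.54\,|M_2|$. For $M_2\ne0$ the GUT relation
therefore holds if and only if $\rho_1\ne\rho_2$ and (\ref{b})--(\ref{phase})
return $|M_1|=\frac53\tan^2\theta_W|M_2|$ and $\cos\Phi=1$. This test needs no
input from the chargino sector.

\section*{Conclusions}

We have shown that selectron pair production determines $|M_1|$ for an
arbitrary higgsino and singlino sector. With right selectrons in both collider
modes, the twofold ambiguity of \cite{BFMM} disappears. The remaining model
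dependence is at most $m_Z^2s_W^2/2Q$, which is $3.0$~GeV for the kinematics
considered there, and this bound is optimal. With both selectrons the model
dependence vanishes at tree level. Two sum rules then give $|M_1|$, $|M_2|$ and
$\cos\Phi$ in closed form outside the surface (\ref{exc}), and leave at most
two solutions on it. They decide the GUT relation in modulus and phase. In
contrast to \cite{KM,CKMZ}, they need no chargino or neutralino masses and do
not assume that there are four neutralinos.

These results concern the theoretical relation between production cross
sections and parameters. We do not claim a smaller statistical error than that
of a fit within a fixed model. The exact formulas involve cancellations: for
negligible mixing $F_R/\cN_{RR}=s_W^2/2c_W^2\approx0.15$, and (\ref{b}) loses
accuracy when $\rho_1$ is close to $\rho_2$. They thus require more precise
data than the bound (\ref{disc}). An experimental analysis must also include
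the selectron branching ratios, the reconstruction of the production angle,
the beam spectra and the loop corrections \cite{FMZ}, none of which has been
treated here.

\end{document}
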